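\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\K{{\mathbb K}}
\newcommand\f{{\mathfrak f}}
\newcommand\g{{\mathfrak g}}
\newcommand\m{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\p{{\mathfrak p}}
\newcommand\s{{\mathfrak s}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fj{{\mathfrak j}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fr{{\mathfrak r}}
\newcommand\ft{{\mathfrak t}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\U{{\mathcal U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Prolongation rigidity without irreducibility}
\author{Claude}
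\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m$ be a fundamental graded nilpotent Lie algebra of depth $s$ and let $\g_0\subset\mathfrak{der}_0(\m)$. Kruglikov showed that $\pr_+(\m,\g_0)=0$, parabolic cases aside, if $\g_{-1}$ is an irreducible $\g_0$-module. We remove this hypothesis. If every nonzero submodule of $\g_{-1}$ generates a subalgebra of depth at least $d\ge3$, then, up to a semisimple summand, the prolongation vanishes in degrees above $s-d$. For completely reducible $\g_{-1}$ we find the exact range of $(s,d)$ that forces rigidity. With no assumption on $\g_0$, we show that $\m$ is prolongation rigid once it is free up to slightly more than half of its depth. All the rigidity thresholds are optimal.
\end{abstract}

\maketitle

\section{The Problem and Statement of the Results}\label{S1}

We work over $\K=\R$ or $\C$. Let $\m=\g_{-s}\oplus\dots\oplus\g_{-1}$ be a finite-dimensional graded nilpotent Lie algebra (GNLA) of depth $s$, and put $V=\g_{-1}$, $n=\dim V$. We always take $\m$ fundamental: $V$ generates $\m$ and meets its center trivially.

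For a subalgebra $\g_0\subset\mathfrak{der}_0(\m)$ of degree zero derivations, the Tanaka prolongation $\g=\pr(\m,\g_0)$ is the largest graded Lie algebra with non-positive part $\m\oplus\g_0$ that is \emph{transitive}: no nonzero element of $\g_{\ge0}$ commutes with $V$ \cite{T}. For $\g_0=\mathfrak{der}_0(\m)$ it is denoted $\pr(\m)$. \emph{Prolongation rigidity} means $\g_+=\bigoplus_{k>0}\g_k=0$, or equivalently $\g_1=0$.

Warhurst \cite{W} established this property for the free GNLA $\f_s(n)$, when $s\ge3$ and $(n,s)\neq(2,3)$. Kruglikov \cite{K2} extended it to all pairs with irreducible $V$. The exceptions are the algebras $\m=\s_-$, where $\s$ is simple and graded by a maximal parabolic. His proof combines Tanaka's finiteness criterion with the fact that, for completely reducible $V$, the radical of a finite-dimensional $\g$ has no positive part \cite{Yt}; see \cite{MMN} for more on this case. For general $\g_0$ that fact fails, and the top degree of $\g$ can even grow quadratically with $s$ \cite{DZ}.

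We replace irreducibility by a numerical invariant. For a subspace $W\subset V$ put $W^1=W$ and $W^{m+1}=[W,W^m]$.

\begin{definition}
The \emph{inner depth} $d$ of $(\m,\g_0)$ is the largest integer such that $W^d\ne0$ for every nonzero $\g_0$-submodule $W\subset V$. The pair is \emph{essentially rigid} if $\g=\s\oplus\g'$ is a direct sum of finite-dimensional graded ideals, with $\s$ semisimple (possibly zero) and $\g'_+=0$.
\end{definition}

Thus $1\le d\le s$, and $d=s$ if $V$ is irreducible. An essentially rigid pair has $\g_+=0$ unless $\m$ has a direct summand $\s_-$. Our first result allows arbitrary $\g_0$.

\begin{theorem}\label{Th1}
If $d\ge3$, then $\g=\s\oplus\g'$ is a direct sum of finite-dimensional graded ideals, where $\s$ is semisimple and $\g'_k=0$ for all $k>s-d$. In particular, the pair is essentially rigid if $d=s\ge3$.
\end{theorem}

The last claim fails for $d=s-1$, for every $s\ge4$, and it fails for $d=s=2$.

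Much less is needed if $V$ is completely reducible. A \emph{Heisenberg factor} is a nonzero submodule of $V$ that generates a Heisenberg algebra and commutes with a complementary submodule. Over $\R$ we also admit complex Heisenberg algebras here. Such a factor can exist only if $d\le2$.

\begin{theorem}\label{Th2}
Let $V$ be completely reducible, with $d\ge2$ and no Heisenberg factor. If $d\ge7$, then $\g_+=0$. If $d\le6$, the pair is essentially rigid whenever $s<\sigma_d$, where
\[
(\sigma_2,\sigma_3,\sigma_4,\sigma_5,\sigma_6)=(6,\,15,\,28,\,55,\,78).
\]
For each $d=2,\dots,6$ this fails for some pair with $s=\sigma_d$.
\end{theorem}

For irreducible $V$ we have $s=d$, and the conclusion is that $\g_+=0$, or $\g$ is simple, or $\m$ is Heisenberg. This is the theorem of \cite{K2}.

These results are silent when $\g_0$ is small, for instance scalar, since then $d=1$. The next two involve $\m$ alone and have no exceptions.

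\begin{theorem}\label{Th3}
Let $s\ge4$ and $m=\lfloor s/2\rfloor+1$. If $\ad_w^m(V^\C)\ne0$ for every nonzero $w\in V^\C$, then $\pr_+(\m)=0$. For no $s\ge4$ can $m$ be lowered.
\end{theorem}

This is a counterpart, for prolongation rigidity, of the rank one criterion for finite type \cite{DR}. Call $\m$ \emph{free up to depth $\ell$} if $\m/\g_{<-\ell}\simeq\f_\ell(n)$.

\begin{theorem}\label{Th4}
Let $\m$ have depth $s\ge4$ and be free up to depth $\ell$. Then $\pr_+(\m)=0$ provided that
\[
s\le2\ell-2\quad(n\ge3),\qquad\qquad s\le2\ell-3\quad(n=2).
\]
For all $n\ge2$ and $\ell\ge3$ this fails for the next value of $s$.
\end{theorem}

Warhurst's theorem concerns $\ell=s$. The case $\ell=s-1$ covers the symbols of all distributions of maximal growth, that is, those whose growth vector is free except in the last step. These are the generic distributions near a generic point.

\begin{cor}\label{Cor1}
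Let $\Delta$ be a rank $n$ distribution of maximal growth on a connected manifold $M$. Assume $\dim M>n(n+1)(2n+1)/6$ if $n\ge3$, and $\dim M>8$ if $n=2$. Then every symbol of $\Delta$ is prolongation rigid, and $\dim\operatorname{Sym}(\Delta)\le\dim M+n^2$.
\end{cor}

An analogous vanishing for totally nondegenerate CR structures, where $\g_0$ preserves a complex structure, was proved in \cite{SS}. The optimality claims above are verified in Section \ref{S2}, and the rest is proved in Section \ref{S3}.

\section{Examples of non-rigid Lie algebras}\label{S2}

We write $\U$ for the enveloping algebra and number simple roots as in \cite{B}. The following observation will be used three times. Suppose that a pair with $\g_1\ne0$ is essentially rigid and that $V$ is not a direct sum of two nonzero commuting submodules. Then $V=\s_{-1}$, so $\g=\s$ by transitivity. In particular, $V$ is completely reducible, and a Cartan subalgebra of $\g_0^\C$ has only simple weights on $\m^\C$.

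\begin{example}\label{Ex1}
Take vector spaces $X\neq0$, $U\neq0$ and $Y$. Put $W=S^2X\otimes U$ and $V=X\oplus W\oplus Y$, and let $\f$ be the free Lie algebra on $V$. For $x\in X$ and $u\in U$, let $A^u_x$ be the derivation of $\f$ that sends $x'\in X$ to $xx'\otimes u$ and kills $W\oplus Y$. These derivations span an abelian algebra $\fa\simeq X\otimes U$.

Let $u\in U$ act by $x\mapsto A^u_x$ on $X$ and by zero on $W$, $Y$, $\fa$. This respects the defining relations $[B,B']=0$, $[B,v]=Bv$ ($B,B'\in\fa$, $v\in V$) of $\f\rtimes\fa$. We get commuting derivations, and hence a graded Lie algebra $\f\oplus\fa\oplus U$ with $U$ in degree $1$.

Fix $s\ge4$ and let $J$ be the ideal generated by $\f_{<-s}$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
\[
J=\sum_{N>s,\ j\ge0}\U(\f)\,\U(\fa)\,S^jU\cdot\f_{-N}.
\]
On Lie monomials, each $u$ lowers the number of letters from $X$ by two and raises the number of letters from $W$ by one. Hence $S^jU\cdot\f_{-N}=0$ if $2j>N$. When $\dim X=1$ this already holds for $2j>N-1$, because a nonzero monomial then has a letter outside $X$.

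Thus $J\subset\f_{\le-3}$, the GNLA $\m=\f/J$ is fundamental, and $U\subset\pr_1(\m,\fa)$. The depth of $\m$ is exactly $s$. Indeed, $J_{-s}$ comes from the terms with $j\ge1$. So the monomials of length $s$ in $X$ survive if $\dim X>1$, and $\ad_x^{s-1}w$ ($x\in X$, $w\in W$) survives if $\dim X=1$.

\smallskip
{\bf Case $\dim X=\dim U=1$, $\dim Y=n-2$.} Nonzero terms of $J$ have length at least $N-j\ge(N+1)/2\ge s/2+1$. So $\m$ is free up to depth $\lceil s/2\rceil$. For even $s$, length $s/2+1$ requires $N=s+1$ and $j=s/2$, which leaves no letters from $X$. If $n=2$, such monomials vanish. So for $n=2$ the algebra is free up to depth $\lfloor s/2\rfloor+1$ for every $s$. This gives the optimality claims in Theorems \ref{Th3} and \ref{Th4}.

\smallskip
{\bf Case $\dim X=\dim U=s-1$, $Y=0$.} Take $\g_0=(\gl(X)\oplus\gl(U))\ltimes\fa$. Every nonzero submodule of $V$ contains the irreducible module $W$. Choose independent $y_1,\dots,y_{s-1}\in S^2X$ and a basis $u_1,\dots,u_{s-1}$ of $U$. The element
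\[
\omega=\sum_\pi\operatorname{sgn}(\pi)\,[y_1\otimes u_{\pi(1)},[y_2\otimes u_{\pi(2)},\dots,y_{s-1}\otimes u_{\pi(s-1)}]\dots]
\]
is nonzero in $\f$, as its terms involve different sets of free generators. It spans a $\gl(U)$-module $\Lambda^{s-1}U$.

Only terms with $j\ge2$ contribute to $J_{-(s-1)}$. So all its irreducible $\gl(U)$-constituents occur in modules $S^2U\otimes U^{\otimes i}$, and $\Lambda^{s-1}U$ is not among them. Hence $\omega\notin J$ and $d\ge s-1$. Since $V$ is reducible and indecomposable, the pair is not essentially rigid. By Theorem \ref{Th1}, $d=s-1$.
\end{example}

\begin{example}\label{Ex2}
For $d=2,\dots,6$ take the following split simple algebra $\s$, graded with depth $d$, and its irreducible module $C$. Here $c$ is the largest eigenvalue on $C$ of the grading element of $\s$, and the smallest one is $-c$.
\[
\begin{array}{c|ccccc}
d&2&3&4&5&6\\ \hline
(\s,\p)&(C_2,\p_1)&(G_2,\p_1)&(F_4,\p_3)&(E_8,\p_5)&(E_8,\p_4)\\
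\dim C&4&7&26&248&248\\
c&1&2&3&5&6
\end{array}
\]
Grade $C$ so that it occupies the degrees from $-1$ to $-1-2c$. Let $\mathfrak k$ be the free $d$-step nilpotent Lie algebra on $C\otimes\K^2$. Put $\m=\s_-\ltimes\mathfrak k$ and $\g_0=\s_0\oplus\gl(2)$.

Then $\m$ is fundamental of depth $d(2c+1)=\sigma_d$, and $\s_1\subset\g_1$. The module $V=\s_{-1}\oplus(C_{-1}\otimes\K^2)$ is a sum of two non-isomorphic irreducibles. They do not commute, and each generates a subalgebra of depth $d$. Since $[C\otimes e_1,C\otimes e_2]\simeq C\otimes C$ has multiple weights, the pair is not essentially rigid. This gives the last claim of Theorem \ref{Th2}.
\end{example}

\begin{example}\label{Ex3}
Let $(U,\Omega)$ be a symplectic space and $E,H,F$ the standard basis of $\mathfrak{sl}(2)$. Make $(\mathfrak{sl}(2)\otimes U)\oplus\K z$ a Heisenberg algebra by $[a\otimes u,b\otimes u']=\operatorname{tr}(ab)\,\Omega(u,u')z$. Grade its semidirect product with $\mathfrak{sl}(2)\oplus\mathfrak{sp}(U)$ by
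\[
\g_{-2}=(F\otimes U)\oplus\K z,\quad V=\K F\oplus(H\otimes U),\quad \g_0=\K H\oplus\mathfrak{sp}(U)\oplus(E\otimes U),
\]
with $E$ in degree $1$. The only nonzero submodules of $V$ are $H\otimes U$ and $V$. So $d=s=2$, there is no Heisenberg factor, and the pair is not essentially rigid. Thus Theorem \ref{Th1} needs $d\ge3$, and Theorem \ref{Th2} needs complete reducibility.
\end{example}

\section{Prolongation rigidity: proofs and an application}\label{S3}

We start from Tanaka's criterion \cite[Corollary 2 of Theorem 11.1]{T}, in the form used in \cite{K2}. If $\dim\g=\infty$, then some $a\in\g_0^\C$ kills $\g_{\le-2}$ and has rank one on $V^\C$.

\begin{lemma}\label{L1}
If $\dim\g=\infty$, there is $w\in V^\C$ with $[w,\g_{\le-2}]=0$ and $\dim[w,V^\C]=1$. If also $d\ge2$, there is a Heisenberg factor, so $d=2$.
\end{lemma}

\begin{proof}
Write $a|_{V^\C}=\xi\otimes w$ and choose $x$ with $\xi(x)=1$. Applying $a$ to $[x,\zeta]$ and $[x,y]$, where $\zeta\in\g_{\le-2}$ and $y\in V^\C$, gives $[w,\zeta]=0$ and $[w,y]=\xi(y)[w,x]$. As $w$ is not central, the first claim follows.

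For a line $L\subset\g_{-2}^\C$ put $V_L=\{v\in V^\C:[v,\g_{\le-2}]=0,\ [v,V^\C]\subset L\}$. The spaces $V_L$ for different $L$ commute. They are permuted by graded automorphisms and, if $\K=\R$, by conjugation. Let $S\ne0$ be their sum. Then $\{v\in S:[v,S]=0\}$ is an abelian submodule defined over $\K$, so it is zero when $d\ge2$.

Hence the bracket is a nondegenerate $L$-valued form on each $V_L$. The $V_L$ are therefore independent, and only finitely many are nonzero. Each is then preserved by the connected group generated by $\exp\g_0$. Since $[V_L,V^\C]\subset L$, each has its centralizer in $V^\C$ as a complement. A nonzero $V_L$, or $V_L+V_{\bar L}$ over $\R$, gives a Heisenberg factor.
\end{proof}

Now let $\dim\g<\infty$, and fix a graded Levi decomposition $\g=\fl\ltimes\fr$ \cite{CC,MMN}. Let $\n$ be the maximal nilpotent ideal. It is graded, and every derivation of $\g$ maps $\fr$ into $\n$. So $[\g,\fr]\subset\n$, and $\fr_k=\n_k$ for $k\ne0$. Transitivity has the following consequence.

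\smallskip
(T) A graded subspace $N\subset\g$ with $[V,N]\subset N$ and $N_{-1}=0$ lies in $\g_{\le-2}$.
\smallskip

Let $\s$ be a simple graded algebra of depth $\kappa\ge1$ with grading element $H$. We need two facts on its finite-dimensional modules.

\smallskip
(S1) A vector $v$ killed by $\s_+$, and by either $H$ or $\s_{-\kappa}$, is $\s$-invariant.

(S2) A nontrivial graded module has two nonzero components whose degrees differ by $\kappa$.
\smallskip

For (S1), suppose first $Hv=0$. On $\U(\s)v$ the operator $H$ has non-positive eigenvalues and zero trace, so $H$, and with it $\s$, acts trivially. In the second case use $\s=\U(\s_+)\s_{-\kappa}$, which follows from PBW and simplicity. Fact (S2) holds because $\s_\kappa$ acts nontrivially.

\begin{lemma}\label{L2}
If a simple ideal $\s$ of $\fl$ is not an ideal of $\g$, then $[\s,\fr]\cap V\neq0$. In particular, $[\s,\n_{-1}]\ne0$.
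\end{lemma}

\begin{proof}
Put $N=[\s,\fr]$. Then $N=[\s,N]$, and $\fr=N\oplus\fr^\s$ as graded spaces, where $\fr^\s$ denotes the invariants. Suppose $N_{-1}=0$. Then $V=\s_{-1}\oplus V'$ with $[\s,V']=0$. So $V$ normalizes both $N$ and $\s$. By (T), $N\subset\m$, and $\m$ normalizes $\s$. Thus $N=[\s,N]\subset\s\cap\fr=0$, and $\s$ is an ideal.
\end{proof}

\begin{lemma}\label{L3}
Let $\fj\subset\n$ be a graded ideal of $\g$ with $\fj_{-1}\ne0$. Then $\fj$ contains a graded ideal $\fc$ of $\g$ with $W=\fc_{-1}\ne0$ and $[\n,\fc]\subset\g_{\le-2}$. Moreover,
\[
[\n_{\ge0},W]=0,\qquad [\g_+,W^m]=0\quad\text{for } m\ge2.
\]
\end{lemma}

\begin{proof}
Let $\fc$ be the last term of the series $\fj,\ [\n,\fj],\ [\n,[\n,\fj]],\dots$ that meets $V$. By (T), $[\n,\fc]\subset\g_{\le-2}$, whence $[\n_{\ge0},W]=0$. For $b\in\g_+$ the space $[b,W]\subset\n_{\ge0}$ commutes with $W$. By the Leibniz rule, $b$ kills $W^m$ for $m\ge2$.
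\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
By Lemma \ref{L1}, $\dim\g<\infty$.

\smallskip
\emph{Step 1: $\n_k=0$ for $k>s-d$.} Suppose the top degree $h$ of $\n$ is positive. We write the adjoint action by juxtaposition. The space $\n_h$ is stable under $\g_{\ge0}$, so $\fj=\U(\m)\n_h$ is an ideal. Its component $\fj_{-1}$ is spanned by the elements $x_0x_1\cdots x_hu$ with $x_i\in V$ and $u\in\n_h$. It is nonzero by transitivity. Take $\fc$ and $W\subset\fj_{-1}$ from Lemma \ref{L3}.

If $a\in\fc_{-1-i}$ and $b\in\n_i$, then $[a,b]=0$, since this bracket has degree $-1$. Hence $[a,xb]=-[xa,b]$ for $x\in V$. Using this for $i=0,\dots,h$ in turn, we get for $w\in W$
\[
[w,\,x_0x_1\cdots x_hu]=(-1)^{h+1}[x_h\cdots x_1x_0w,\,u].
\]
So $W^2\subset[\g_{-2-h},\n_h]$. As $W$ commutes with $\n_h$, induction gives $W^m\subset[\g_{-m-h},\n_h]$ for all $m\ge2$. Since $W^d\ne0$, we obtain $d+h\le s$.

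\smallskip
\emph{Step 2: a simple ideal $\s\subset\fl$ of depth $\kappa>s-d$ is an ideal of $\g$.} Suppose it is not. Let $\fa$ be the subalgebra generated by $[\s,\g]=\s+[\s,\fr]$. It is an ideal, because $\g=[\s,\g]\oplus\g^\s$ and both summands normalize it. By Lemma \ref{L2}, we can apply Lemma \ref{L3} to $\fj=\fa\cap\n$, and we get a submodule $W\subset\fa$.

Let $H$ be the grading element of $\s$. The space $[H,\g_0]\subset\n_0$ kills $W$, so the eigenspaces of $H$ in $W$ are submodules. Replace $W$ by one of them, with eigenvalue $c$.

The space $W^d\ne0$ is killed by $\s_+$. It is also killed by $\s_{-\kappa}$, as $d+\kappa>s$. By (S1), $dc=0$. Any $v\in W^{d-1}$ is then killed by $H$. It is killed by $\s_+$ too, because $d-1\ge2$. So $v$ commutes with $\s$, and $\ad_v$ is a morphism of $\s$-modules.

Let $C\subset\n$ be a nontrivial irreducible graded $\s$-submodule. If $C$ has a nonzero component of degree $\ge0$, then $\ad_v$ kills that component, since $[\n_{\ge0},W]=0$. Otherwise, by (S2), $C$ has a nonzero component of degree $\le-1-\kappa$. Then $\ad_v$ maps it to degree $\le-d-\kappa<-s$, and so kills it. In both cases $[v,C]=0$ by irreducibility.

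The modules $C$ span $[\s,\fr]$. Hence $v$ commutes with $\fa\supset W$. This gives $W^d=0$, a contradiction.

\smallskip
Finally, let $\s$ be the sum of all simple ideals of $\fl$ of depth $>s-d$. It is a semisimple ideal of $\g$, so $\g=\s\oplus\g'$, where $\g'$ is its centralizer. By Step 1, $\g_k=\s_k$ for $k>s-d$.
\end{proof}

\begin{rk}
Step 1 uses only $d\ge2$, and $\fl$ has no degrees above $s$. So $\g_k=0$ for all $k>s$ whenever $V$ has neither a nonzero abelian submodule nor a Heisenberg factor. By Example \ref{Ex1}, the bound $s-d$ of Theorem \ref{Th1} is attained when $s-d=1$. We do not know whether it is optimal when $s-d\ge2$.
\end{rk}

\begin{proof}[Proof of Theorem \ref{Th2}]
Again $\dim\g<\infty$ by Lemma \ref{L1}. As in \cite{Yt}, the ideal $\n_0\subset\g_0$ acts nilpotently on the completely reducible module $V$, so it vanishes. Then $\n_{\ge0}=0$ by transitivity, and $\g_+=\fl_+$.

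Let $\s$ be a simple ideal of $\fl$ with $\s_1\ne0$. We have $[\s_{\ge0},\fr_0]\subset\n_{\ge0}=0$, so $\fr_0$ commutes with $\s$ by (S1). Hence $\g_0$ is spanned by $\s_0$ and by elements commuting with $\s$.

We recall the description of gradings by crossed simple roots, restricted ones over $\R$ \cite{Ym}. Removing one cross gives a larger Levi subalgebra of $\s$. Let $\ft$ be its simple ideal containing the corresponding root space. Then $\ft$ is graded by a maximal parabolic and normalized by $\s_0$. The spaces $\ft_{-1}$, one for each cross, span $\s_{-1}$.

Each $\ft_{-1}$ is a $\g_0$-submodule generating $\ft_-$. So the depth $\kappa$ of $\ft$ satisfies $\kappa\ge d$. Maximal parabolics have $\kappa\le6$, which settles the case $d\ge7$.

Let $d\le6$, and suppose $\s$ is not an ideal of $\g$. It suffices to prove $s\ge\sigma_d$. The space $\n_{-1}$ is killed by $\s_+$. By Lemma \ref{L2} and (S1) it is not killed by $\s_{-1}$, so we can choose $\ft$ with $[\ft_{-1},\n_{-1}]\ne0$. The grading element $H$ of $\ft$ is central in $\g_0$. By (S1) it has an eigenspace $W\subset\n_{-1}$ with eigenvalue $c\ne0$, and $W$ is a $\g_0$-submodule.

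Let $c(\ft)$ be the minimum of $\lambda(H)$ over the fundamental weights $\lambda$ of $\ft^\C$. On a nontrivial irreducible module, the largest eigenvalue of $H$ is at least $c(\ft)$ and the smallest is at most $-c(\ft)$. As $W$ is killed by $\ft_+$, we have $c\ge c(\ft)$. The space $W^d\ne0$ has degree $-d$ and $H$-eigenvalue $dc$. If $-c'$ is the smallest eigenvalue of $H$ on $\U(\ft)W^d$, then
\begin{equation}\label{E1}
s\ge d+dc+c'.
\end{equation}

The grading of $\ft^\C$ is given by one crossed node, or by two nodes exchanged by conjugation. Since $\kappa\ge2$, inspection of the diagrams shows that the crosses are invariant under the opposition involution $-w_0$, except for $E_6$ with node $3$ or $5$. In that case $\kappa=d=2$ and $c(\ft)=4/3$, so \eqref{E1} gives $s\ge2+\frac83+\frac43=6$.

In all other cases $H$ is conjugate to $-H$. Then $c'\ge dc$, and so $s\ge d(2c(\ft)+1)$. Also $2c(\ft)\ge\kappa\ge2$ by (S2). For $\kappa\ge3$, the tables in \cite{B} give the following complete list, with the values $c(\ft)$ in the same order. A complex algebra viewed as a real one has the same $\kappa$ and $c(\ft)$.
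\[
\begin{array}{c|l|l}
\kappa&\text{Type}&c(\ft)\\ \hline
3&(G_2,\p_1),\ (F_4,\p_2),\ (E_6,\p_4),\ (E_7,\p_3)&2,\ 2,\ 2,\ 2\\
3&(E_7,\p_5),\ (E_8,\p_2),\ (E_8,\p_7)&5/2,\ 3,\ 3\\
4&(F_4,\p_3),\ (E_6,\p_{3,5}),\ (E_7,\p_4),\ (E_8,\p_3),\ (E_8,\p_6)&3,\ 3,\ 3,\ 4,\ 4\\
5&(E_8,\p_5)&5\\
6&(E_8,\p_4)&6
\end{array}
\]
Thus $\kappa\ge d$ implies $c(\ft)\ge1,2,3,5,6$ for $d=2,3,4,5,6$ respectively. Hence $s\ge\sigma_d$.
\end{proof}

Prolongation commutes with complexification, so Theorems \ref{Th3} and \ref{Th4} reduce to the next lemma.

\begin{lemma}\label{L4}
Let $\K=\C$, $s\ge4$, $\g=\pr(\m)$ and $\g_1\ne0$.
\begin{itemize}
\item[(a)] There is a nonzero $w\in V$ with $\ad_w^mV=0$ for all $m>s/2$.
\item[(b)] If $s=2m$ and $n\ge3$, then $\m$ is not free up to depth $m+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (b) it is enough to find independent $w,y\in V$ with $\ad_w^my=0$, because this bracket is nonzero in a free Lie algebra. If $\dim\g=\infty$, Lemma \ref{L1} gives $w\ne0$ with $\ad_w^2V=0$, and both claims follow. So let $\dim\g<\infty$.

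\smallskip
{\bf Case $\n_1\ne0$.} By Engel's theorem there is a nonzero $u\in\n_1$ with $[\n_0,u]=0$. For $x\in V$ put $A_x=[u,x]\in\n_0$. The automorphism $\sigma=e^{\ad u}$ of $\g$ satisfies $\sigma^{\pm1}x=x\pm A_x$, and
\begin{equation}\label{E2}
A_{By}=[B,A_y]\qquad(B\in\n_0,\ y\in V).
\end{equation}
For $B=A_x$ this is the Leibniz identity, familiar as the quadratic constraint on an embedding tensor; see \cite{LP}. Let $r\ge1$ be the maximal length of a product $A_{x_1}\cdots A_{x_r}$ that is nonzero on $V$.

Take $x_1,\dots,x_N\in V$ and write $A_i=A_{x_i}$. Omitting $\ad$ in exponents, define the following automorphisms of $\g$, polynomial in $t=(t_1,\dots,t_N)$:
\[
g=e^{t_1x_1}\cdots e^{t_Nx_N},\qquad D_i=e^{t_1A_1}\cdots e^{t_iA_i},\qquad \Phi=\sigma g\sigma^{-1}D_N^{-1},
\]
with $D_0=1$. We estimate the degree of $\Phi y$ in $t$, for $y\in V$, in two ways.

First, we have
\begin{equation}\label{E3}
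\Phi y=\sigma g\,(y'-A_{y'}),\qquad y'=D_N^{-1}y.
\end{equation}
The degree of $y'$ is at most $r$. By \eqref{E2}, $A_{y'}=D_N^{-1}A_yD_N$ on $V$. Its terms of degree $j$ are products of $j+1$ operators $A$, so its degree is at most $r-1$. The operator $g$ has degree at most $s-1$ on $V$ and at most $s$ on $\g_0$. Therefore
\begin{equation}\label{E4}
\deg\Phi y\le s+r-1.
\end{equation}

Second, $\Phi=\Phi_1(t_1)\cdots\Phi_N(t_N)$, where $\Phi_i(\tau)=D_{i-1}e^{\tau(x_i+A_i)}e^{-\tau A_i}D_{i-1}^{-1}$. These factors solve
\[
\Phi_i'=\Phi_i\circ\ad v_i,\qquad\Phi_i(0)=1,\qquad v_i(\tau)=D_{i-1}e^{\tau A_i}x_i\in V.
\]
Expand $\sum_i\int_0^{t_i}v_i\,d\tau=\sum_Pt^Pw_P$ in monomials. A monomial comes from one summand only, the one indexed by its last variable. Let $t^Q$ be the largest monomial with nonzero coefficient in the degree-lexicographic order, and put $w=w_Q$.

By Picard iteration, the part of $\Phi$ that lowers the grading by $m$ is a linear combination of the operators $t^{P_1+\dots+P_m}\ad w_{P_1}\cdots\ad w_{P_m}$. The monomial $t^{mQ}$ occurs only when all $P_j=Q$. Its coefficient does not change if we set the other $w_P$ to zero, which turns $\Phi$ into $\exp(t^Q\ad_w)$. So
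\begin{equation}\label{E5}
\text{the coefficient of $t^{mQ}$ in the $\g_{-m-1}$-component of $\Phi y$ is }\ \tfrac1{m!}\ad_w^my.
\end{equation}

Now choose $N=r+1$ and $x_i$ with $A_1\cdots A_rx_{r+1}\ne0$. This vector is the coefficient of $t_1\cdots t_{r+1}$, so $|Q|=r+1$. If $\ad_w^mV\ne0$, then \eqref{E4} and \eqref{E5} give $m(r+1)\le s+r-1$, that is,
\[
(m-1)(r+1)\le s-2.
\]
Hence $2m\le s$, which proves (a). If $r\ge2$, the inequality also excludes $s=2m$, which proves (b).

It remains to prove (b) for $r=1$. Then $A_xA_y=0$ on $V$, and $A_{A_xy}=0$ by \eqref{E2}.

Suppose $A_xx\ne0$ for some $x$. Take $N=1$ and $x_1=x$, so that $t^Q=t^2$ and $w=\frac12A_xx$. In \eqref{E3} we have $y'-A_{y'}=y-tA_xy-A_y$. The coefficient of $t^s$ in $\Phi y$ is therefore
\[
\tfrac1{s!}\,\sigma\ad_x^{s-1}(Ty),\qquad Ty=A_yx-sA_xy.
\]
Since $T^2=0$, we have $\dim\ker T\ge n/2>1$. For $y\in\ker T\setminus\C w$, formula \eqref{E5} gives $\ad_w^my=0$.

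Suppose instead that $A_xx=0$ for all $x$. Choose $x,y$ with $w=A_xy\ne0$, and put $\zeta=[x,y]$. Then $\sigma\zeta=\zeta+2w$, $[w,A_x]=0$ and $[\zeta,A_x]=[w,x]$. Since $\ad_\zeta^mx\in\g_{-s-1}=0$, applying $\sigma$ gives $\ad_{\zeta+2w}^m(x+A_x)=0$. The component of degree $-m-1$ of this relation reads $(2^m+2^{m-1})\ad_w^mx=0$. The vectors $w,x$ are independent, as $A_w=0\ne A_x$.

\smallskip
{\bf Case $\n_1=0$.} Then $\fl_1\ne0$. Take a Cartan subalgebra of $\fl$ inside $\fl_0$, and a root $\alpha$ of maximal length among the roots of degree $1$. Let $E\in\fl_1$, $H$, $F\in\fl_{-1}$ be its $\mathfrak{sl}(2)$-triple. Complete $F$ to a basis of $V$ made of root vectors of $\fl_{-1}$ and $H$-eigenvectors of $\n_{-1}$. We claim that a basis vector $y\ne F$ of $H$-weight $\mu$ satisfies
\begin{equation}\label{E6}
\ad_F^jy\ne0\ \Longrightarrow\ \mu\ge j-1\qquad(j\ge0).
\end{equation}
Otherwise $\ad_F^jy$ has weight at most $-j-2$, so $\ad_E^{j+2}\ad_F^jy$ is a nonzero element of $\g_1$. For $y\in\n_{-1}$ this contradicts $\n_1=0$. If $y$ has root $\beta\ne-\alpha$, then $\beta+2\alpha$ is a root of degree $1$. But $|\beta|\le|\alpha|$ gives $|\beta+2\alpha|>|\alpha|$, contrary to the choice of $\alpha$. This proves \eqref{E6}. In particular, all weights on $V$ are at least $-2$.

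A nonzero vector of degree $-i$ and weight $\nu\ge0$ is not killed by $\ad_F^\nu$, so $i+\nu\le s$.

For (a), let $m>s/2$, so that $m\ge3$. If $\ad_F^3V=0$, take $w=F$. Otherwise \eqref{E6} gives a vector $w\in V$ of weight at least $2$. For a basis vector $y$, the element $\ad_w^my$ has degree $-m-1$ and weight at least $2m-2$. It vanishes, because $3m-1>s$.

For (b), suppose $\m$ is free up to depth $m+1\ge3$. By \eqref{E6} with $j=2$, all basis vectors other than $F$ have weight at least $1$. Take two of them, $w$ and $y$. Then $\ad_w^my\ne0$ has degree $-m-1$ and weight at least $m+1$. So $s\ge2m+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Th3} and \ref{Th4}]
Theorem \ref{Th3} is Lemma \ref{L4}(a). If $s\le2\ell-3$, then $m=\lfloor s/2\rfloor+1\le\ell-1$. Freeness up to depth $\ell$ gives $\ad_w^mV^\C\ne0$ for all $w\ne0$, and Theorem \ref{Th3} applies. The remaining case $s=2\ell-2$, $n\ge3$ is Lemma \ref{L4}(b).
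\end{proof}

We finish with the geometric application.

\begin{proof}[Proof of Corollary \ref{Cor1}]
We have $\dim\f_3(n)=n(n+1)(2n+1)/6$ and $\dim\f_4(2)=8$. So the symbols $\m(x)$ have depth $s\ge4$ if $n\ge3$, and $s\ge5$ if $n=2$. They are free up to depth $s-1$, and in particular fundamental. By Theorem \ref{Th4}, $\pr(\m(x))=\m(x)\rtimes\mathfrak{der}_0(\m(x))$, which has dimension at most $\dim M+n^2$. It remains to use the bound $\dim\operatorname{Sym}(\Delta)\le\sup_{x\in M}\dim\pr(\m(x))$ of \cite{K1}.
\end{proof}

\end{document}
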